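# A splitting-lemma proof that extensions of frames are Artin glueings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faul and Manuell proved that the weakly Schreier extensions in the category of frames and finite-meet-preserving maps are exactly the Artin glueings, and that the resulting extension bifunctor is isomorphic to Hom. We give a shorter, self-contained proof that never computes the kernel or cokernel of a given extension. We write the identity of the middle frame as a meet of two endomorphisms, one of which must factor through the kernel and the other through the cokernel. This gives the equation $kr\wedge se=\mathrm{id}$, from which the theorem follows as in the splitting lemma for modules.

## 1. The theorem

Let $\mathrm{Frm}_\wedge$ be the category of frames and maps preserving finite meets, including the top element $1$. All morphisms below belong to this category.

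Parallel morphisms have pointwise meets, and composition distributes over these meets on both sides. The constant maps $\top$ with value $1$ are units for $\wedge$ and are the zero morphisms. The *kernel* and *cokernel* of $f$ are the equaliser and coequaliser of $f$ and $\top$. We write $f\dashv g$ if $\mathrm{id}\le gf$ and $fg\le\mathrm{id}$. In that case each of $f,g$ determines the other.

An *extension* of $H$ by $N$ is a diagram
$$N\xrightarrow{\;k\;}G\xrightarrow{\;e\;}H$$
in which $k$ is a kernel of $e$ and $e$ is a cokernel of $k$. A *split extension* $(k,e,s)$ has in addition a morphism $s\colon H\to G$ with $es=\mathrm{id}$. It is

- *adjoint* if $e\dashv s$;
- *weakly Schreier* if every element of $G$ has the form $k(n)\wedge s(h)$.

A *morphism* $(k,e,s)\to(k',e',s')$ of split extensions of $H$ by $N$ is a morphism $\varphi\colon G\to G'$ with $\varphi k=k'$, $e'\varphi=e$ and $\varphi s=s'$.

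The *Artin glueing* of a morphism $\alpha\colon H\to N$ is
$$\mathrm{Gl}(\alpha)=\{(n,h)\in N\times H: n\le\alpha(h)\}.$$
It is closed in $N\times H$ under finite meets because $\alpha$ preserves them, and under all joins because $\alpha$ is monotone. So it is a frame. The *glueing diagram* $E_\alpha$ consists of $\mathrm{Gl}(\alpha)$ and the morphisms
$$k(n)=(n,1),\qquad e(n,h)=h,\qquad s(h)=(\alpha(h),h).$$

The main theorem of Faul and Manuell is [5, Theorem 2.9 and Corollary 2.10]. We state it together with their Propositions 2.5 and 2.7.

**Theorem A (Faul–Manuell).**

(a) *In every extension there are morphisms $r\dashv k$ and $e\dashv s$, with $es=\mathrm{id}$. The map $g\mapsto(r(g),e(g))$ is an isomorphism from $(k,e,s)$ to $E_{rs}$.*

(b) *A split extension is weakly Schreier if and only if it is adjoint.*

(c) *Every glueing diagram $E_\alpha$ is an adjoint extension, and for it $rs=\alpha$.*

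*Consequently, $(k,e,s)\mapsto rs$ is a bijection from the set $\mathrm{AdjExt}(H,N)$ of isomorphism classes of adjoint extensions to $\mathrm{Hom}(H,N)$.*

We call $rs$ the *invariant* of the extension. In [5] it is written $k^*e_*$. We also reprove the two refinements [5, Theorems 3.5 and 3.10].

**Theorem B (Faul–Manuell).** *Let $E=(k,e,s)$ be an adjoint extension of $H$ by $N$ with invariant $\alpha$.*

(a) *The pullback of $e$ along any $b\colon H'\to H$ exists and yields the extension $E_{\alpha b}$. The pushout of $k$ along any $a\colon N\to N'$ exists and yields $E_{a\alpha}$. These operations make $\mathrm{AdjExt}$ a bifunctor naturally isomorphic to $\mathrm{Hom}$.*

(b) *Let $E'$ be an adjoint extension of $H$ by $N$ with invariant $\alpha'$. There is at most one morphism $E\to E'$, and one exists if and only if $\alpha'\le\alpha$.*

## 2. Earlier proofs and what is new

**Earlier proofs.** Reconstructing a space, frame or topos from an open part and its closed complement is classical [1, 12]. A recent account for frames is in [8, §2.2]. That reconstruction starts from an element $u$ of a frame and the explicit frames ${\downarrow}u$ and ${\uparrow}u$. Theorem A starts from two universal properties.

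Faul and Manuell [5] reduce their setting to the classical one. They show that every cokernel has the form $G\to{\downarrow}u$, and that its kernel is ${\uparrow}u\hookrightarrow G$. They find the adjoints of these maps, replace the given extension by this normal form, and calculate there.

The shortest version I know is the summary in the introduction of Faul, Manuell and Siqueira [6]. It uses the same two computations and then appeals to classical glueing. Their generalisation to toposes also begins by computing cokernels and kernels.

Faul [3, 4] places the theorem within the theory of monoid extensions, taking the facts about frames from [5]. Niefield [11] relates non-split extensions to glueing in a much more general setting. I rely on [6] for this description and have not compared her proofs with the one below.

**What is new.** The statements are those of [5], and the contribution is the proof. Its new step is to apply the two universal properties to two *endomorphisms of $G$*. This produces both adjoints and the equation $kr\wedge se=\mathrm{id}$ at once, with no normal form. The proof in [5] is already elementary, so the gain lies in the steps that disappear.

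| Step in [5] | Here |
|---|---|
| Construct cokernels and their right adjoints (Prop. 2.2) | Not needed |
| Construct kernels of cokernels and their left adjoints (Prop. 2.4) | Not needed |
| Pass to ${\uparrow}u\to G\to{\downarrow}u$ and calculate with those adjoints (Prop. 2.5, Thm. 2.9) | Two factorisations and two cancellations |
| Identify a glueing with a normal form (Prop. 2.7) | Exactness is read off from the equation |
| Compute a pullback of semilattices and, separately, a pushout (Props. 3.1, 3.3) | One argument, which dualises |

**Borrowed ideas.** The identity $(u\vee g)\wedge(u\to g)=g$ is half of the classical complementarity of closed and open nuclei [7, II.2]. Equation (1) below and the comparison map both occur in [5], where (1) is derived from the normal form.

The formal manipulations imitate those for biproducts [9, VIII.2]. Indeed, (1) and (2) are the biproduct equations with $rs=\top$ omitted. Martins-Ferreira [10] uses similar equations, with set maps in place of $r$ and $s$, to define semi-biproducts of monoids. The duality in §4 reflects the known fact that glueings are both lax limits and lax colimits; see [6] and, for a general theory, [2].

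No result from these sources is used in the proofs. We use only distributivity and the Heyting implication of a frame, defined by $x\le(u\to g)\iff x\wedge u\le g$.

## 3. Proof of Theorem A

**(a)** Put $u=k(0)$ and define $c,o\colon G\to G$ by
$$c(g)=u\vee g,\qquad o(g)=u\to g.$$
Both preserve finite meets: $c$ by distributivity, and $o$ because it is a right adjoint. Moreover $c\wedge o=\mathrm{id}$, since
$$g\;\le\;(u\vee g)\wedge(u\to g)\;\le\;\bigl(u\wedge(u\to g)\bigr)\vee g\;=\;g.$$

We have $ec=\top$, because $c(g)\ge k(0)$ and $ek=\top$. We have $ok=\top$, because $k(n)\ge u$. The universal properties of the kernel and cokernel therefore give morphisms $r\colon G\to N$ and $s\colon H\to G$ with $c=kr$ and $o=se$. Thus
$$kr\wedge se=\mathrm{id}_G.\tag{1}$$
Composing (1) with $k$ on the right gives $krk=k$. Composing it with $e$ on the left gives $ese=e$. Kernels are monic and cokernels are epic, so we have
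$$rk=\mathrm{id}_N,\qquad es=\mathrm{id}_H,\qquad ek=\top.\tag{2}$$
By (1), $\mathrm{id}\le kr$ and $\mathrm{id}\le se$. Hence $r\dashv k$ and $e\dashv s$.

Let $\varphi(g)=(r(g),e(g))$. This map preserves finite meets, and it takes values in $\mathrm{Gl}(rs)$ because $r\le rse$. It is injective by (1). By (2),
$$\varphi k(n)=(n,1),\qquad \varphi s(h)=(rs(h),h).$$
Each $(n,h)\in\mathrm{Gl}(rs)$ is the meet of these two elements, so $\varphi$ is surjective and hence an isomorphism. The same two formulas, with the fact that the second coordinate of $\varphi$ is $e$, say that $\varphi$ carries $(k,e,s)$ to $E_{rs}$.

**(b)** The right adjoint $s$ of $e$ is a weakly Schreier section by (1). Conversely, let $t$ be a weakly Schreier section, and write a given $g\in G$ as $k(n)\wedge t(h)$. Applying $e$ gives $h=e(g)$, so $g\le te(g)$. As $et=\mathrm{id}$, this shows $e\dashv t$.

**(c)** For $E_\alpha$, put $r(n,h)=n$. Then (2) and $rs=\alpha$ hold by definition. Equation (1) reads $(n,1)\wedge(\alpha(h),h)=(n,h)$, which holds because $n\le\alpha(h)$. As before, $r\dashv k$ and $e\dashv s$.

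For any morphisms $x$ into and $y$ out of $\mathrm{Gl}(\alpha)$, equation (1) gives
$$ex=\top\ \Longrightarrow\ x=k(rx),\qquad\qquad yk=\top\ \Longrightarrow\ y=(ys)e.$$
These factorisations are unique by (2). So $k$ is a kernel of $e$, and $e$ is a cokernel of $k$.

**The bijection.** An isomorphism $\varphi$ of adjoint extensions replaces $r$ by $r\varphi^{-1}$ and $s$ by $\varphi s$, so it leaves $rs$ unchanged. The invariant is therefore well defined on isomorphism classes. It is injective by (a) and surjective by (c). ∎

## 4. Proof of Theorem B

By §3 and the uniqueness of adjoints, every adjoint extension satisfies (1) and (2), with $r$ the left adjoint of $k$.

**(a)** *Pullbacks.* Write $G',k',e',r',s'$ for the data of $E_{\alpha b}$, so that $r's'=rsb$. Define
$$\varphi=kr'\wedge sbe'\colon G'\to G.$$
Using (2), $\mathrm{id}\le kr$ and $\mathrm{id}\le s'e'$, we get
$$e\varphi=be',\qquad \varphi k'=k,\qquad \varphi s'=krsb\wedge sb=sb,\qquad r\varphi=r'\wedge r's'e'=r'.\tag{3}$$

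We claim that the square $e\varphi=be'$ is a pullback. Let $x\colon X\to G$ and $y\colon X\to H'$ satisfy $ex=by$. If $z\colon X\to G'$ satisfies $\varphi z=x$ and $e'z=y$, then $r'z=r\varphi z=rx$. So (1) for $G'$ forces
$$z=k'rx\wedge s'y.$$
Conversely, this $z$ satisfies $e'z=y$ and
$$\varphi z=krx\wedge sby=(kr\wedge se)x=x.$$
This proves the claim. The middle two equations of (3), with $e'k'=\top$ and $e's'=\mathrm{id}$, show that $k'$ and $s'$ are the kernel and section induced on the pullback.

*Pushouts.* The argument just given uses only (1), (2), the relation $r's'=rsb$, and the two-sided laws for $\wedge$ and $\top$. Reversing all arrows and exchanging $k\leftrightarrow e$ and $r\leftrightarrow s$ preserves (1), (2) and those laws. It turns the relation into $r's'=ars$, which holds when the primed data are those of $E_{a\alpha}$.

So, with $\psi=k'ar\wedge s'e$, the square $\psi k=k'a$ is a pushout. The duals of (3) include $e'\psi=e$ and $\psi s=s'$, so $e'$ and $s'$ are the induced cokernel and section.

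*Naturality.* Under the bijection of Theorem A, pullback is therefore $\alpha\mapsto\alpha b$ and pushout is $\alpha\mapsto a\alpha$. These are the two actions of the bifunctor $\mathrm{Hom}$. Hence the operations are functorial, they commute, and the bijection is natural.

**(b)** By (1), a morphism $f\colon E\to E'$ must be
$$f=f(kr\wedge se)=k'r\wedge s'e.$$
By (2), this map always satisfies $fk=k'$, $e'f=e$ and $fs=k'\alpha\wedge s'$. It is therefore a morphism of split extensions exactly when $s'\le k'\alpha$. Since $r'\dashv k'$, this is equivalent to $\alpha'=r's'\le\alpha$. ∎
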